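# The joint range of Rauzy's complexities and block entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becher, Carton and Figueira bounded the block entropy of a binary sequence in terms of each of Rauzy's backward and forward prediction errors. We determine the exact joint range of all six quantities in their theorem, over every finite alphabet. For binary sequences, the largest difference between the two prediction errors is $\frac12\log_2 5-1$, and it is attained. The main tool is a realization theorem. Two probability measures on the simplex are the laws of the forward and backward conditional distributions of one stationary process if and only if they have the same barycenter and the same mean entropy. If this entropy is positive, the process can be chosen isomorphic to a Bernoulli shift.

## 1. Introduction

Let $A$ be an alphabet with $b\ge2$ letters. Logarithms are in base 2. For a finite word $w$, let $f_u$ be the number of occurrences of $u$ in $w$, divided by $|w|-|u|+1$. Put

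$$
\beta_\ell(w)=1-\sum_{u\in A^\ell}\max_a f_{au},\quad
\gamma_\ell(w)=1-\sum_{u\in A^\ell}\max_a f_{ua},\quad
h_\ell(w)=-\frac1\ell\sum_{u\in A^\ell}f_u\log f_u. \tag{1}
$$

Thus $\beta_\ell$ and $\gamma_\ell$ are the least error rates in guessing a letter from the $\ell$ letters after it and before it, respectively. For $x\in A^{\mathbb N}$, set

$$
\underline\beta(x)=\lim_{\ell\to\infty}\liminf_{n\to\infty}\beta_\ell(x_0\cdots x_{n-1}),\qquad
\overline\beta(x)=\lim_{\ell\to\infty}\limsup_{n\to\infty}\beta_\ell(x_0\cdots x_{n-1}),
$$

and define $\underline\gamma,\overline\gamma,\underline h,\overline h$ likewise. These are Rauzy's complexities [Ra] and the block entropies.

### Previous results

Let $\mathfrak h$ be the binary entropy function. The main theorem of Becher, Carton and Figueira [BCF] states that, for $b=2$,

$$2\beta\le h\le\mathfrak h(\beta),\qquad 2\gamma\le h\le\mathfrak h(\gamma), \tag{2}$$

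both for the lower and for the upper quantities, and that each bound is sharp. The inequalities between $\overline\gamma$ and $\overline h$ go back to Feder, Merhav and Gutman [FMG].

For general $b$, let $\Delta=\Delta(A)$ be the simplex of probability vectors. For $p\in\Delta$, let $H(p)$ be its entropy and let $e(p)=1-\max_a p_a$. Define two continuous increasing functions on $[0,1-1/b]$:

- $\Phi(s)=\mathfrak h(s)+s\log(b-1)$, which is concave;
- $\phi$, the piecewise linear function with vertices $(1-1/k,\log k)$ for $1\le k\le b$, which is convex.

Fano's inequality and the converse bound of Kovalevsky and Tebbe–Dwyer (see [FM]) state that

$$\phi(e(p))\le H(p)\le\Phi(e(p)). \tag{3}$$

For $b=2$ we have $\phi(s)=2s$ and $\Phi=\mathfrak h$.

These results treat one direction of time at a time, as does the recent work [CFBM] on stronger predictors. All the sharpness examples in [BCF] have $\beta=\gamma$. That paper separately shows that $\beta$ and $\gamma$ can differ, by an example with $\beta\le 9503/20736$ and $\gamma\ge 9504/20736$. Other asymmetries between forward and backward prediction are studied in [EMC]. I know of no earlier determination of the possible pairs $(\beta,\gamma)$.

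### New results

Let

$$\mathcal K_b=\bigl\{(\beta,\gamma,h)\in[0,1-1/b]^2\times\mathbb R:\ \phi(\max(\beta,\gamma))\le h\le\Phi(\min(\beta,\gamma))\bigr\}.$$

**Theorem 1 (joint range).** Let $\mathbf t_0,\mathbf t_1\in\mathbb R^3$. There is $x\in A^{\mathbb N}$ with

$$(\underline\beta,\underline\gamma,\underline h)(x)=\mathbf t_0,\qquad(\overline\beta,\overline\gamma,\overline h)(x)=\mathbf t_1$$

if and only if $\mathbf t_0,\mathbf t_1\in\mathcal K_b$ and $\mathbf t_0\le\mathbf t_1$ coordinatewise.

The new part is the "if" direction, which includes every boundary point. For example, one sequence can attain the upper bound in (2) in one direction of time and the lower bound in the other, at any prescribed entropy.

**Corollary 2.** For binary sequences, the maximum of $|\overline\beta-\overline\gamma|$ and the maximum of $|\underline\beta-\underline\gamma|$ both equal $\frac12\log5-1=0.16096\ldots$.

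Theorem 1 follows from a result about entire conditional distributions. A *process* will mean a stationary process indexed by $\mathbb Z$. For an $A$-valued process $X$ with law $\mu$, define probability measures on $\Delta$ by

$$F_\mu=\text{law of }\Pr(X_0=\cdot\mid X_{<0}),\qquad B_\mu=\text{law of }\Pr(X_0=\cdot\mid X_{>0}).$$

We say that $\mu$ *realizes* the pair $(F_\mu,B_\mu)$. Call two Borel probability measures $F,B$ on $\Delta$ *compatible* if

$$\int p\,dF(p)=\int p\,dB(p)\qquad\text{and}\qquad\int H\,dF=\int H\,dB.$$

Write $h_*$ for the common value of the last two integrals.

**Theorem 3 (realization).** A pair $(F,B)$ is realized by a process if and only if it is compatible. The process can be chosen ergodic. If $h_*>0$, it can be chosen isomorphic to a Bernoulli shift.

Necessity is classical: both barycenters equal the law of $X_0$, and both mean entropies equal the entropy rate. Section 3 constructs a realization, and Section 4 makes it Bernoulli. Section 5 proves Theorem 1 and Corollary 2. Section 6 gives three further consequences.

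## 2. Preliminaries

We use the following standard facts; see [O, Sh]. The entropy rate satisfies

$$h(\mu)=H(X_0\mid X_{<0})=H(X_0\mid X_{>0}),$$

and it is the decreasing limit of $H(X_1^\ell)/\ell$. It is affine and weakly upper semicontinuous.

The distance $\bar d(\mu,\nu)$ is the minimum of $\Pr(X_0\ne Y_0)$ over stationary couplings of $\mu$ and $\nu$. It is a complete metric. Convergence in $\bar d$ implies weak convergence and convergence of entropy rates.

Call an $A$-valued process *Bernoulli* if it is a factor of an i.i.d. process with values in a standard Borel space. By Ornstein's theorems, the Bernoulli processes form a $\bar d$-closed class, and those of positive entropy are isomorphic to Bernoulli shifts.

**Lemma 4.**

(a) Let $X$ have law $\mu$. Suppose $\mathcal G\supseteq\sigma(X_{<0})$ and $\Pr(X_0=\cdot\mid\mathcal G)$ has law $F$. Then $h(\mu)\ge\int H\,dF$, and equality implies $F_\mu=F$. The same holds with time reversed.

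(b) The maps $\mu\mapsto F_\mu$ and $\mu\mapsto B_\mu$ are affine.

(c) The set of realizations of a given pair $(F,B)$ is $\bar d$-closed.

*Proof.* For $\mathcal F\subseteq\mathcal G$, the inequalities of Pinsker and Jensen give

$$E\bigl\|\Pr(X_0=\cdot\mid\mathcal G)-\Pr(X_0=\cdot\mid\mathcal F)\bigr\|_1\le\sqrt{2\bigl(H(X_0\mid\mathcal F)-H(X_0\mid\mathcal G)\bigr)}. \tag{4}$$

Since conditioning reduces entropy, (a) follows by taking $\mathcal F=\sigma(X_{<0})$.

For (b), generate a mixture of two processes by tossing one coin. Apply (a) with $\mathcal G$ generated by the past and the coin. Equality holds because the entropy rate is affine.

For (c), let realizations $\mu_k$ converge to $\mu$. Then $h(\mu)=h_*$. For every 1-Lipschitz function $\psi$ on $\Delta$, (4) gives

$$\Bigl|E_{\mu_k}\psi\bigl(\mu_k(X_0=\cdot\mid X_{-\ell}^{-1})\bigr)-\int\psi\,dF\Bigr|\le\sqrt{2\bigl(H_{\mu_k}(X_0\mid X_{-\ell}^{-1})-h_*\bigr)}.$$

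Both sides depend continuously on the law of $X_{-\ell}^0$. Letting $k\to\infty$ and then $\ell\to\infty$ gives $\int\psi\,dF_\mu=\int\psi\,dF$. The backward statements are proved in the same way. ∎

## 3. A stationary realization

**Proposition 5.** Over any finite alphabet, every compatible pair $(F,B)$ is realized by a process.

We use a hidden state on the circle that gives the desired conditional distributions in both directions. The state evolves by monotone maps, in a two-sided variant of posterior matching [SF] and of generalized baker's transformations [Bo]. Equality of the mean entropies will make the Lyapunov exponent zero. An estimate in the style of Ruelle's inequality [Ru] then shows that knowing the hidden state does not improve prediction.

### Step 1: one transition

Choose Borel maps $p,q:[0,1]\to\Delta$ that send Lebesgue measure to $F$ and $B$, respectively. For $a\in A$, put

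$$U_a(s)=\int_0^s p_a,\qquad V_a(t)=\int_0^t q_a.$$

The barycenters agree, so $U_a(1)=V_a(1)$. Hence we can define a nondecreasing map

$$T_a(s)=\min\{t\in[0,1]:V_a(t)\ge U_a(s)\},\qquad 0\le s<1,$$

and it satisfies $V_a\circ T_a=U_a$.

Let $S$ be uniform on $[0,1)$, draw $X$ from $p(S)$, and put $\tilde S=T_X(S)$. Let $\zeta$ be the law of $(S,X,\tilde S)$. We have

$$\Pr(X=a,\ \tilde S\le t)=\int_0^1p_a(s)\,\mathbf 1[U_a(s)\le V_a(t)]\,ds=V_a(t).$$

Therefore $\tilde S$ is uniform and $\Pr(X=\cdot\mid\tilde S)=q(\tilde S)$.

Since $S$ and $\tilde S$ are uniform, Lebesgue's differentiation theorems show that almost surely, for all $a$, the map $T_a$ is differentiable at $S$, $U_a'(S)=p_a(S)$, and $V_a'(\tilde S)=q_a(\tilde S)$. Also $p_X(S)$ and $q_X(\tilde S)$ are almost surely positive. Differentiating $V_a\circ T_a=U_a$ gives

$$D:=\log T_X'(S)=\log p_X(S)-\log q_X(\tilde S)\quad\text{a.s.}$$

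Both logarithms on the right are nonpositive and have mean $-h_*$. Thus

$$E|D|<\infty,\qquad ED=0. \tag{5}$$

### Step 2: joining the transitions

Between transitions we rotate the circle. The rotations must give a law of large numbers for $D$ without adding entropy.

Let $r$ be a Haar-distributed 2-adic integer. Independently, let $\Theta=(\Theta_0,\Theta_1,\ldots)$ be i.i.d. uniform on $[0,1)$. Put

$$\omega=(r,\Theta),\qquad\tau\omega=(r+1,\Theta),\qquad\theta_i=\Theta_{\operatorname{val}(r+i)}\quad(i\in\mathbb Z).$$

Here $\operatorname{val}$ is the 2-adic valuation, which is almost surely finite at every $r+i$.

Given $\omega$, let $Z_i=(S_i,X_i,\tilde S_i)$, $i\in\mathbb Z$, be the Markov chain in which each $S_i$ is uniform, $X_i$ is drawn from $p(S_i)$, and

$$\tilde S_i=T_{X_i}(S_i),\qquad S_{i+1}=\tilde S_i+\theta_i\pmod 1.$$

Each transition preserves the uniform law, so this two-sided chain exists. Given $\omega$, each $Z_i$ has law $\zeta$. Moreover, $(\tau\omega,(Z_{i+1})_i)$ has the same law as $(\omega,(Z_i)_i)$. In particular, $X=(X_i)$ is stationary. Call its law $\mu$.

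The Markov property gives

$$\Pr(X_0=\cdot\mid\omega,S_0,Z_{<0})=p(S_0),\qquad\Pr(X_0=\cdot\mid\omega,\tilde S_0,Z_{>0})=q(\tilde S_0). \tag{6}$$

The second identity uses that, given $\omega$, the future depends on $Z_0$ only through $\tilde S_0$. By Lemma 4(a), Proposition 5 will follow once we prove $h(\mu)\le h_*$.

### Step 3: the variables $Z_i$ are pairwise independent

Fix $i<j$ and condition on $r$. Among $r+i,\ldots,r+j-1$, exactly one term has maximal valuation, because between two terms of equal valuation there is one of higher valuation. Call this term $r+k$.

Condition also on all $\Theta_l$ with $l\ne\operatorname{val}(r+k)$. Then $\theta_k$ is uniform, and the other angles among $\theta_i,\ldots,\theta_{j-1}$ are fixed. The law of $(Z_i,\ldots,Z_k)$ does not depend on $\theta_k$. Hence $S_{k+1}=\tilde S_k+\theta_k \bmod 1$ is uniform and independent of $Z_i$.

The variable $Z_j$ is generated from $S_{k+1}$ by transitions that do not involve $\theta_k$. So $(Z_i,Z_j)$ has conditional law $\zeta\otimes\zeta$, and therefore unconditional law $\zeta\otimes\zeta$.

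Put $D_i=\log T_{X_i}'(S_i)$. These variables are pairwise independent copies of $D$. By (5), we can split $D$ into a bounded centered part and a part of arbitrarily small $L^1$ norm. The average of $n$ bounded parts has variance $O(1/n)$. Consequently

$$E\,|D_0+\cdots+D_{n-1}|=o(n). \tag{7}$$

### Step 4: the entropy estimate

Fix $n$. Let $M$ be a power of 2, and write $[s]=\lfloor Ms\rfloor$. Let $\omega^{(l)}$ record $r\bmod2^l$ and the first $l$ binary digits of each of $\Theta_0,\ldots,\Theta_l$. This variable takes finitely many values, and $\omega^{(l)}$ and $(\tau\omega)^{(l)}$ determine each other. The chain rule and stationarity therefore give

$$H(X_0^{kn-1})\le H(\omega^{(l)})+\log M+k\,H\bigl(X_0^{n-1},[S_n]\bigm|[S_0],\omega^{(l)}\bigr).$$

Divide by $k$, let $k\to\infty$, and then let $l\to\infty$. We obtain

$$n\,h(\mu)\le H\bigl(X_0^{n-1}\bigm|[S_0],\omega\bigr)+H\bigl([S_n]\bigm|X_0^{n-1},[S_0],\omega\bigr). \tag{8}$$

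As $M\to\infty$, the first term tends to $H(X_0^{n-1}\mid S_0,\omega)$. This equals $nh_*$ by (6), since $S_i$ is determined by $S_0$, $\omega$ and $X_0^{i-1}$.

To bound the second term, extend each $T_a$ to a nondecreasing map of $\mathbb R$ by $T_a(s+1)=T_a(s)+1$. For $w=w_0\cdots w_{n-1}$, let $G_w$ be obtained by applying the maps $s\mapsto T_{w_i}(s)+\theta_i$ in the order $i=0,\ldots,n-1$. Then $G_w$ is nondecreasing and $G_w(1)-G_w(0)=1$. When $X_0^{n-1}=w$, we have $S_n=G_w(S_0)\bmod1$. Put

$$\Lambda_{M,w}=M\left(G_w\Bigl(\frac{[S_0]+1}M\Bigr)-G_w\Bigl(\frac{[S_0]}M\Bigr)\right),\qquad\Lambda_M=\Lambda_{M,X_0^{n-1}}.$$

By monotonicity, given $X_0^{n-1}$, $[S_0]$ and $\omega$, the variable $[S_n]$ takes at most $\Lambda_M+2$ values. So the second term of (8) is at most $E\log(2+\Lambda_M)$.

For fixed $w$, a telescoping sum gives $E[\Lambda_{M,w}\mid\omega]=1$. Thus $E\Lambda_M\le b^n$ for all $M$, and the variables $\log(2+\Lambda_M)$ are uniformly integrable. By the chain rule, $G_{X_0^{n-1}}$ is almost surely differentiable at $S_0$, with derivative $2^{D_0+\cdots+D_{n-1}}$. The difference quotients $\Lambda_M$ converge to this derivative.

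Letting $M\to\infty$ in (8), we get

$$n\,h(\mu)\le nh_*+E\log\bigl(2+2^{D_0+\cdots+D_{n-1}}\bigr)\le nh_*+2+E|D_0+\cdots+D_{n-1}|.$$

By (7), $h(\mu)\le h_*$. This proves Proposition 5. ∎

## 4. A Bernoulli realization

If $h_*=0$, then $F$ and $B$ are supported on the vertices of $\Delta$, so both are determined by their common barycenter $m$. Coding an irrational rotation by arcs of lengths $m_a$ gives an ergodic process of entropy zero that realizes them.

Assume from now on that $h_*>0$, and let $\mathcal R$ be the set of realizations of $(F,B)$. It is nonempty by Proposition 5. We alternate between two operations. Cutting a realization into independent pieces makes it Bernoulli, as in the theory of almost block independence [Sh]. A small change in $\bar d$ then returns it to $\mathcal R$.

### Cutting

Let $Y$ be a process with values in a standard Borel space, and let $0<\rho<1$. Mark each integer independently with probability $\rho$, and start a new block at each mark. Fill the blocks with independent copies of segments of $Y$. Call the result $Y^\rho$. If $Y$ has law $\mu$, write $\mu^\rho$ for the law of $Y^\rho$.

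Explicitly, attach an independent copy $Y^{(j)}$ of $Y$ to each integer $j$, and set $Y_i^\rho=Y^{(j)}_{i-j}$, where $j$ is the last mark at or before $i$. Thus $Y^\rho$ is a factor of an i.i.d. process, and in particular is ergodic. In law, cutting commutes with time reversal.

We need four properties. The first three concern $A$-valued processes.

**(C1)** *As $\rho\to0$, $\mu^\rho\to\mu$ weakly. Hence $\limsup_{\rho\to0}h(\mu^\rho)\le h(\mu)$.*

Indeed, a fixed window contains no mark with probability tending to 1.

**(C2)** *We have $\bar d(\mu^\rho,\nu^\rho)\le\bar d(\mu,\nu)$.*

To see this, cut an optimal stationary coupling.

**(C3)** *For fixed $\rho$, $\bar d((\mu^\rho)^\delta,\mu^\rho)\to0$ as $\delta\to0$.*

The law $(\mu^\rho)^\delta$ is obtained by cutting $\mu$ at the union of independent $\rho$-marks and $\delta$-marks. Couple it with $\mu^\rho$ by using the same $\rho$-marks, the same filling in each $\rho$-block without a $\delta$-mark, and independent fillings elsewhere. The probability that the block containing 0 has a $\delta$-mark tends to zero.

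**(C4)** *For $g\ge1$, the conditional law of $Y^\rho_{\ge g}$ given $Y^\rho_{\le0}$ is almost surely within $2(1-\rho)^g$ of its unconditional law in $\|\cdot\|_1$.*

If there is a mark in $\{1,\ldots,g\}$, then $Y^\rho_{\ge g}$ depends only on the marks and copies with positive indices. These are independent of $Y^\rho_{\le0}$. So the two laws dominate a common measure of mass $1-(1-\rho)^g$.

### Returning to $\mathcal R$

**Lemma 6.** Let $\mu\in\mathcal R$ and $\nu=\mu^\rho$. Then $h(\nu)\ge h_*$, and

$$\inf_{\mu'\in\mathcal R}\bar d(\mu',\nu)\le1-\frac{h_*}{h(\nu)}.$$

*Proof.* Let $X$ have law $\mu$, and put $P_i=\Pr(X_i=\cdot\mid X_{<i})$. Cut the process $(P_i,X_i)$ with parameter $\rho$, and call the result $(\Pi_i,Y_i)$. Then $Y$ has law $\nu$, each $\Pi_i$ has law $F$, and

$$\Pr(Y_i=\cdot\mid\Pi_{\le i},Y_{<i})=\Pi_i. \tag{9}$$

Indeed, this identity holds within each segment of $(P_i,X_i)$, and the blocks are independent given the marks. Lemma 4(a) gives $h(\nu)\ge h_*$.

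Fix $0<t<h_*/h(\nu)$. Let $N$ be large and put $n=\lfloor tN\rfloor$. Write $\nu_k$ for the law of $Y_1^k$.

*Step 1: a random measure on words.* We assign a random label $\pi_w\in\Delta$ to every word $w$ of length less than $N$. The *history* of $w=w_1\cdots w_k$ is

$$\mathcal H(w)=(\pi_\varnothing,w_1,\pi_{w_1},w_2,\ldots,\pi_{w_1\cdots w_{k-1}},w_k).$$

Fix a regular conditional law $\kappa_k$ of $\Pi_{k+1}$ given $(\Pi_1,Y_1,\ldots,\Pi_k,Y_k)$. Given the labels of all shorter words, choose the labels of the words $w\in A^k$ independently, with laws $\kappa_k(\cdot\mid\mathcal H(w))$. Define a random probability vector on $A^N$ by

$$\sigma(w)=\prod_{i=1}^N\pi_{w_1\cdots w_{i-1}}(w_i).$$

Given the labels, draw $W$ from $\sigma$. By (9) and induction on the length, $\mathcal H(W)$ has the law of $(\Pi_1,Y_1,\ldots,\Pi_N,Y_N)$. This has three consequences:

- (i) $E\sigma=\nu_N$, and $EH(\sigma)=E[-\log\sigma(W)]=Nh_*$.
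- (ii) For each $i$, the conditional distribution under $\sigma$ of the $i$-th letter, given the prefix $W_1^{i-1}$, is a random vector with law $F$.
- (iii) $-N^{-1}\log\sigma(W)\to h_*$ in probability, by the ergodic theorem applied to $-\log\Pi_i(Y_i)$.

*Step 2: the last $n$ letters.* Let $\hat\sigma$ be the marginal of $\sigma$ on the last $n$ letters. We claim that

$$E\|\hat\sigma-\nu_n\|_1\longrightarrow0\qquad(N\to\infty). \tag{10}$$

The argument is a form of Wyner's soft covering [W]. Choose $\eta>0$ with $t(h(\nu)+\eta)<h_*-\eta$, and put $\lambda=2^{-N(h_*-\eta)}$. The Shannon–McMillan theorem gives sets $\mathcal T_n\subseteq A^n$ with

$$|\mathcal T_n|\le2^{n(h(\nu)+\eta)},\qquad\nu_n(\mathcal T_n)\to1.$$

In particular, $\lambda|\mathcal T_n|\to0$.

Fix $g\ge1$ and put $k=N-n-g$, which is positive for large $N$. For $u\in A^k$ and $v\in A^n$, define

$$\xi_u(v)=\mathbf 1[v\in\mathcal T_n]\sum_{z\in A^g}\sigma(uzv)\,\mathbf 1[\sigma(uzv)\le\lambda],\qquad\xi=\sum_u\xi_u.$$

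Then $0\le\xi\le\hat\sigma$. By (i) and (iii),

$$E\|\hat\sigma-\xi\|_1\le\Pr(\sigma(W)>\lambda)+1-\nu_n(\mathcal T_n)\longrightarrow0.$$

Let $\mathcal G$ be generated by the labels of the words of length less than $k$. Given $\mathcal G$, the subtrees rooted at distinct $u\in A^k$ have independent labels, so the vectors $\xi_u$ are conditionally independent. Since $\xi_u(v)\le b^g\lambda$,

$$\sum_vE\operatorname{Var}(\xi(v)\mid\mathcal G)\le\sum_{u,v}E\,\xi_u(v)^2\le b^g\lambda.$$

By Cauchy–Schwarz,

$$E\|\xi-E[\xi\mid\mathcal G]\|_1\le\bigl(b^g\lambda|\mathcal T_n|\bigr)^{1/2}\longrightarrow0.$$

It follows that $E\|\hat\sigma-E[\hat\sigma\mid\mathcal G]\|_1\to0$.

Now $E[\hat\sigma\mid\mathcal G]$ is the law of the last $n$ letters of $W$ given $\mathcal G$. Given both $\mathcal G$ and $W_1^k$, the law of these letters depends only on $\mathcal H(W_1^k)$. It is the conditional law of $Y_{k+g+1}^N$ given that history. By (C4) for the process $(\Pi_i,Y_i)$ and convexity,

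$$E\|E[\hat\sigma\mid\mathcal G]-\nu_n\|_1\le2(1-\rho)^g.$$

Letting $N\to\infty$ and then $g\to\infty$ proves (10).

*Step 3: a new realization.* Repeat Step 1 with time reversed. This gives a random vector $\sigma^-\in\Delta(A^N)$ satisfying (i) and the backward version of (ii), with $B$ in place of $F$.

By (i), the laws of $\sigma$ and $\sigma^-$ are compatible over the alphabet $A^N$. Proposition 5 gives an $A^N$-valued process $(\mathbf W_j)$ that realizes them. Its entropy rate is $Nh_*$. For every $j$,

$$\bigl(\Pr(\mathbf W_j=\cdot\mid\mathbf W_{<j}),\ \mathbf W_j\bigr)\quad\text{has the law of }(\sigma,W). \tag{11}$$

Concatenate the words $\mathbf W_j$. Put the origin at the $J$-th letter of $\mathbf W_0$, where $J$ is independent and uniform on $\{1,\ldots,N\}$. This gives a stationary $A$-valued process $X'$, whose law $\mu'$ has entropy rate $h_*$.

By (11) and (ii), $\Pr(X'_0=\cdot\mid J,X'_{<0})$ has law $F$. Lemma 4(a) gives $F_{\mu'}=F$. In the same way, $B_{\mu'}=B$. Hence $\mu'\in\mathcal R$.

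*Step 4: coupling.* Group $Y$ into consecutive blocks $\mathbf Y_j$ of length $N$. Sample the pasts $\mathbf W_{<0}$ and $\mathbf Y_{<0}$ independently. For $j=0,1,\ldots$, draw $(\mathbf W_j,\mathbf Y_j)$ from a coupling of their conditional laws given their own pasts, using a maximal coupling of the last $n$ letters. Both processes then have the correct laws.

By (10), (11) and (C4), the probability that the two suffixes differ is at most

$$\tfrac12E\|\hat\sigma-\nu_n\|_1+(1-\rho)^{N-n}=o(1),$$

uniformly in $j\ge0$. The expected proportion of disagreements in each of these blocks is therefore at most $1-t+o(1)$.

For fixed $N$, take a weak limit point of the Cesàro averages of the letter shifts of this coupling. It is a stationary coupling of $\mu'$ and $\nu$, so $\bar d(\mu',\nu)\le1-t+o(1)$. Let $N\to\infty$ and then $t\uparrow h_*/h(\nu)$. ∎

### Proof of Theorem 3

Start with any $\mu_0\in\mathcal R$. Given $\mu_k\in\mathcal R$, set $\nu_k=\mu_k^{\rho_k}$, where $\rho_k$ is so small that

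$$1-\frac{h_*}{h(\nu_k)}<2^{-k}\qquad\text{and, if }k\ge1,\qquad\bar d(\nu_{k-1}^{\rho_k},\nu_{k-1})<2^{-k}.$$

This is possible by (C1) and (C3). By Lemma 6, choose $\mu_{k+1}\in\mathcal R$ with $\bar d(\mu_{k+1},\nu_k)<2^{-k}$.

For $k\ge1$, (C2) gives

$$\bar d(\nu_k,\nu_{k-1})\le\bar d(\mu_k^{\rho_k},\nu_{k-1}^{\rho_k})+2^{-k}\le\bar d(\mu_k,\nu_{k-1})+2^{-k}<3\cdot2^{-k}.$$

So $(\nu_k)$ and $(\mu_k)$ converge in $\bar d$ to a common limit. The limit is Bernoulli because each $\nu_k$ is. It belongs to $\mathcal R$ by Lemma 4(c). Its entropy rate is $h_*>0$, so it is isomorphic to a Bernoulli shift. ∎

## 5. Individual sequences

For a stationary law $\mu$, define $\beta_\ell(\mu),\gamma_\ell(\mu),h_\ell(\mu)$ by (1), with block probabilities in place of frequencies. These functions are weakly continuous and nonincreasing in $\ell$. By martingale convergence, their limits are

$$\beta(\mu)=\int e\,dB_\mu,\qquad\gamma(\mu)=\int e\,dF_\mu,\qquad h(\mu).$$

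All three limits are affine in $\mu$, by Lemma 4(b).

For $x\in A^{\mathbb N}$, let $\mathcal V(x)$ be the set of stationary laws that arise as limits of the block frequencies along a subsequence of prefixes of $x$. It is nonempty and compact. For $f\in\{\beta,\gamma,h\}$, we have

$$\underline f(x)=\inf_{\mathcal V(x)}f,\qquad\overline f(x)=\max_{\mathcal V(x)}f. \tag{12}$$

Indeed, the lower and upper limits of $f_\ell$ along the prefixes are $\min_{\mathcal V(x)}f_\ell$ and $\max_{\mathcal V(x)}f_\ell$. The first identity follows by exchanging two infima. For the second, $f\le f_\ell$ gives one inequality. The other holds because the sets $\{\mu\in\mathcal V(x):f_\ell(\mu)\ge\overline f(x)\}$ are nonempty, compact and decreasing, so they have a common point.

### Proof of Theorem 1

*Necessity.* Integrate (3) against $F_\mu$ and against $B_\mu$. Jensen's inequality gives $(\beta,\gamma,h)(\mu)\in\mathcal K_b$ for every $\mu$. Since $\phi$ and $\Phi$ are continuous and increasing, the defining inequalities pass to the infima and maxima in (12). The inequality $\mathbf t_0\le\mathbf t_1$ is clear.

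*Sufficiency.* Let $\mathcal C$ be the convex hull of $\{(e(p),H(p)):p\in\Delta\}$. It contains the graph of $\Phi$, by taking $p=(1-s,\frac s{b-1},\ldots,\frac s{b-1})$. It contains the vertices of the graph of $\phi$, by taking $p$ uniform on $k$ letters. Hence $\mathcal C$ contains every point between the two graphs.

Let $(s,s',y)\in\mathcal K_b$. Both $(s,y)$ and $(s',y)$ belong to $\mathcal C$. So there are finitely supported probability measures $B,F$ on $\Delta$ with

$$\int e\,dB=s,\qquad\int e\,dF=s',\qquad\int H\,dB=\int H\,dF=y.$$

Average each measure over all permutations of $A$. This preserves the integrals above and makes both barycenters uniform. The pair is now compatible. Theorem 3 gives an ergodic $\mu$ with $(\beta,\gamma,h)(\mu)=(s,s',y)$.

Choose such laws $\mu_0,\mu_1$ for $\mathbf t_0,\mathbf t_1$. By the ergodic theorem, there are sequences $x^{(0)},x^{(1)}$ whose block frequencies converge to $\mu_0,\mu_1$. Let $x=w_1w_2\cdots$, where $w_k$ is the prefix of $x^{(k\bmod2)}$ of length $k!$.

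Consider the prefix of $x$ consisting of $w_1\cdots w_k$ and the first $j$ letters of $w_{k+1}$. The number of occurrences of a fixed word $u$ in it is

$$k!\,\mu_{k\bmod2}(u)+j\,\mu_{(k+1)\bmod2}(u)+o(k!+j).$$

Thus $\mathcal V(x)$ lies in the segment joining $\mu_0$ and $\mu_1$. Taking $j=0$ shows that it contains both endpoints. Since $\beta,\gamma,h$ are affine and $\mathbf t_0\le\mathbf t_1$, (12) gives the required six values. ∎

### Proof of Corollary 2

By Theorem 1, the possible pairs of backward and forward errors with smaller entry $s$ and larger entry $s'$ are exactly those with $2s'\le\mathfrak h(s)$. The largest difference is therefore the maximum of the concave function $\mathfrak h(s)/2-s$ on $[0,1/2]$. Its derivative vanishes when $\log\frac{1-s}s=2$, that is, at $s=1/5$. Since $\mathfrak h(1/5)=\log5-8/5$, the maximum is $\frac12\log5-1$. ∎

## 6. Further consequences

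For any loss function, the least expected loss in predicting $X_0$ from the past has the form $\int f\,dF_\mu$, where $f(p)$ is the least expected loss against $p$. The next result shows that entropy is essentially the only such quantity that is independent of the direction of time.

**Corollary 7.** A bounded Borel function $f:\Delta\to\mathbb R$ satisfies $\int f\,dF_\mu=\int f\,dB_\mu$ for every ergodic $\mu$ if and only if $f(p)=cH(p)+\sum_ac_ap_a$ for some constants $c$ and $c_a$.

*Proof.* Such functions have the stated property because $(F_\mu,B_\mu)$ is compatible. Conversely, let $\chi\ne0$ be a finitely supported signed measure that annihilates $H$ and every coordinate $p_a$. Its total mass is zero, so it is a multiple of $F-B$ for a compatible pair. By Theorem 3, it annihilates $f$. A linear functional that vanishes on the common kernel of finitely many linear functionals is a linear combination of them. Apply this to $\chi\mapsto\int f\,d\chi$ and evaluate at point masses. ∎

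Sinai's factor theorem states that an ergodic invertible system on a standard probability space, with entropy at least $h_*>0$, has every Bernoulli shift of entropy $h_*$ as a factor (see [O]). Combining it with Theorem 3 gives the following extension. Sinai's theorem is the case where $F=B$ is a point mass.

**Corollary 8.** Let $(F,B)$ be compatible with $h_*>0$. Every such system of entropy at least $h_*$ has a partition indexed by $A$ whose process realizes $(F,B)$. ∎

Finally, identify sequences with base-$b$ expansions. Airey, Jackson and Mance [AJM] studied the Hausdorff dimension of level sets of $\underline\beta$ and $\overline\beta$. We obtain the dimension of every joint level set.

**Corollary 9.** Let $\mathbf t_0\le\mathbf t_1$ belong to $\mathcal K_b$, and let $y_0$ be the last coordinate of $\mathbf t_0$. The set of numbers with lower triple $\mathbf t_0$ and upper triple $\mathbf t_1$ has Hausdorff dimension $y_0/\log b$.

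*Proof.* By Bowen's theorem [Bw], the set of $x$ for which $\mathcal V(x)$ contains a law of entropy at most $y$ has dimension at most $y/\log b$. Together with (12), applied for every $y>y_0$, this gives the upper bound.

For every nonempty compact connected set $K$ of stationary laws, the set $\{x:\mathcal V(x)=K\}$ has dimension $\inf_Kh/\log b$ [PS]. Take $K$ to be the segment joining the laws $\mu_0,\mu_1$ from the proof of Theorem 1. By (12), every such $x$ has the required triples. This gives the lower bound. ∎
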